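\documentclass[11pt]{article} \usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thr}{Theorem} \newtheorem{lem}{Main Lemma}
\newtheorem{prp}{Proposition}
\newcommand\trm[1]{{\bf\em #1}} \newcommand\prf{\paragraph{Proof.}}
\newcommand\qed{\hfill\ensuremath\blacksquare}
\newcommand\floor[1]{\lfloor#1\rfloor} \newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\lea{\prec} \newcommand\eqa{\asymp} \newcommand\lel{\lesssim}
\newcommand\K{{\mathbf K}} \newcommand\C{{\mathbf C}} \newcommand\I{{\mathbf I}}
\newcommand\M{{\mathbf M}} \newcommand\m{{\mathbf m}} \newcommand\E{{\mathbf E}}
\newcommand\tb{{\mathbf t}} \newcommand\ch{{\mathcal H}}
\newcommand\Cm{\C_{\min}} \newcommand\Km{\K_{\min}}

\title{A Sharp Occam Bound on the Simplest Elements of Sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}\noindent
Let a finite set $D$ of strings have $h$ bits of information about the halting
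sequence $\ch$. Epstein and Levin bounded the complexity of its simplest member
by $h-\log\M(D)$, up to logarithmic terms, where $\M$ is the universal
probability. We show that $\M$ can be replaced by the universal probability
relative to $\ch$, which can halve the bound. We also find the optimal error
term. For plain complexity it is $\log h+O(\log\log h)$, whatever the size,
complexity, or probability of $D$. With the original $\M$ it is at most
$\K(h|\ch)+O(1)$. Examples show that the term $\log h$ is necessary.
\end{abstract}

\section{Introduction.}

An observer who knows only that an unknown string lies in a finite set $D$ has
two standard ways to guess it. Occam's way is to take the member with the
shortest program. Solomonoff's \cite{S} is to condition the universal prior $\M$
on $D$. The two assign the same cost to a single string, but not always to a
set. The $n$-bit strings of complexity near $n$, for instance, are jointly quite
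probable, while none of them is simple.

Epstein and Levin \cite{EL,L} proved that such a disagreement requires $D$ to
carry information about the halting sequence $\ch$. Write $\Km(D)$ and $\Cm(D)$
for the least prefix and plain complexities of members of $D$. Let
$i=\ceil{-\log\M(D)}$, and let $h$ be the information $\I(D:\ch)$. The main
theorem of \cite{L} is
\begin{equation}\label{old}
 \Km(D)\le i+h+O(\log(i+h)).
\end{equation}
Its proof bounds the error by $\K(i)+\log\K(i)+O(\log h)$. If one tracks the
constants, this is about $\log i+2\log h$. The later treatments \cite{MSV,E}
have the same leading terms and keep the terms $\K(i)+\log\K(i)$.

This leaves room in two places. First, (\ref{old}) can charge twice for the same
bits. If the only member of $D$ is the $n$-bit prefix of the halting probability
$\Omega$, then $i$ and $h$ are both about $n$, and (\ref{old}) gives $2n$ where
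the truth is $n$. Second, one may ask how much of the error is real. This
matters most when $h$ is small, which is the case of interest for inference: the
error is then the whole gap between the two ways of guessing.

\paragraph{The present paper} addresses both points. Let $\M^\ch$ be the
universal probability with oracle $\ch$, and $i^\ch=\ceil{-\log\M^\ch(D)}\le
i+O(1)$. Theorems~\ref{T1} and~\ref{T2} state that
\begin{align}
 \Cm(D)&\le i^\ch+h+\log h+O(\log\log h),\label{new1}\\
 \Cm(D)&\le i+h+\K(h|\ch)+O(1).\label{new2}
\end{align}
Neither error depends on $i$. For prefix complexity, (\ref{new1}) yields
\begin{equation}\label{new3}
 \Km(D)\le i^\ch+h+\log h+\log(i^\ch+h)+O(\log\log(i^\ch+h)).
\end{equation}
So information about $\ch$ is paid for only once. The leading terms $i^\ch+h$
are exact for every singleton, and give $n$ in the example above. Behind
(\ref{new2}) is a tail bound with no logarithmic loss: the sets with
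$\Cm(D)>i+j$ have total universal probability $O(2^{-j})$.

The logarithms in (\ref{new1}) and (\ref{new3}) are necessary.
Theorem~\ref{T4} gives sets of all orders of magnitude $i\approx2^a$,
$h\approx2^b$ for which, to within $O(\K(a,b))$, the gap $\Cm(D)-i-h$ equals
$\log h$ and the gap $\Km(D)-i-h$ equals $\log h+\log(i+h)$. Only terms of order
at most $\log\log(i+h)$ remain undetermined. Finally, \cite{L,MSV,E} derive
(\ref{old}) from a bound for sets that are typical of simple distributions.
Theorem~\ref{T3} removes the term $\log\K(i)$ from that bound as well.

\vspace{1pc} Several ideas below come from earlier work. Covering an enumerated
family on line to obtain simple objects is the method of Theorem~2
in~\cite{VV10}, whose error is logarithmic in the length and complexity of the
objects. The greedy order of Proposition~\ref{P1} is the one studied for min-sum
set cover in~\cite{FLT}. Cutting the enumeration of programs along the bits of
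$\Omega$ is standard \cite{GTV,L}; Vovk \cite{V} uses it to measure
non-stochastic objects. Deducing the convergence of a series from the randomness
of a real follows the ample excess lemma of~\cite{MY}. Replacing a random sample
by choices no worse than its mean is the method of \cite{EL,L}, and the proof of
Theorem~\ref{T3} modifies theirs.

\section{Conventions and Complexity Tools.}

Logarithms are binary. We put $\lg n=\ceil{\log(n+2)}$, and
$\|a\|=\ceil{-\log a}$ for $0<a\le1$. $[A]$ is $1$ if $A$ holds and $0$
otherwise. The signs $\lea$, $\eqa$ mean $\le$, $=$ up to $O(1)$, and $\lel f$
means $\le f+O(\lg|f|)$. Strings are identified with natural numbers. A finite
set $D$ is coded by $\sum_{x\in D}2^x$, so it never contains its own code. The
letter $D$ always denotes a nonempty finite set. For a function $P$ on strings,
$P(D)=\sum_{x\in D}P(x)$, with one exception made below. A \trm{weighting} is a
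finitely supported nonnegative rational function $\nu$ on nonempty finite sets,
and $|\nu|$ is its total.

$U$ is a universal prefix-free machine and $\ch$ its halting sequence. $\C$ and
$\K$ are plain and prefix complexities, $\m(x|y)=\sum_p2^{-|p|}[U_y(p)=x]$, and
$\Omega=\sum_x\m(x)$. Empty conditions are omitted. The exception is that
$\m(D)$, $\m(D|y)$, like $\K(D)$, refer to the {\em code} of $D$. Sums over its
members are written
\[ \M(D)=\sum_{x\in D}\m(x),\qquad \M^\ch(D)=\sum_{x\in D}\m(x|\ch). \]
\trm{Information} is $\I(D:\ch)=\K(D)-\K(D|\ch)$. It is at least $-O(1)$, and we
put $h=\max\{0,\I(D:\ch)\}$. The oracle $\ch$ computes $\C$ and $\Omega$. We use
three standard facts \cite{LV,SUV}.

\begin{itemize}
\item[(F1)] $\|\m(x|y)\|\eqa\K(x|y)$. If $\tb(x,y)\ge0$ is lower enumerable from
$x,y$ and $\sum_x\tb(x,y)=O(1)$, then $\tb(x,y)=O(\m(x|y))$. The condition $y$
may include $\ch$. In particular, $\m(D|\ch)=O(2^h\m(D))$.
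\item[(F2)] If lists $L_k$ of $O(2^k)$ strings are enumerable from $k$, then
$\C(x)\lea k$ for $x\in L_k$. If $\C(x)\lea n$, then $\K(x)\lea n+\K(n)$. Also,
$\K(n,\K(n))\eqa\K(n)$.
\item[(F3)] $\Omega$ is Martin-L\"of random: $T(\Omega)<\infty$ for every lower
semicomputable $T:[0,1]\to[0,\infty]$ with a finite integral. In particular,
$\Omega$ is irrational.
\end{itemize}

We measure time by a \trm{clock} running through $[0,\Omega)$. Enumerate the
halting programs $p$ and give them consecutive half-open intervals of lengths
$2^{-|p|}$, starting at $0$. For $s$ in the interval of $p$, let $x_s=U(p)$, and
let $D_s$ be the set with code $x_s$. Times with empty $D_s$ are ignored in
statements about $D_s$. Let $\m_s(x)$ be the length of $\{s'<s:x_{s'}=x\}$, and
$\M_s(D)=\sum_{x\in D}\m_s(x)$. Given a rational $s<\Omega$, an algorithm can
wait until the enumeration passes $s$. It then knows everything up to time $s$
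exactly.

A \trm{block} of \trm{scale} $l\ge1$ is an interval $B=[q2^{-l},(q+1)2^{-l})$,
with integer $q\ge0$, that ends before $\Omega$. Its weighting $\nu_B(D)$ is the
length of $\{s\in B:D_s=D\}$. Put $\Omega_l=2^{-l}\floor{2^l\Omega}$. The
intervals $B_l=[\Omega_{l-1},\Omega_l)$ partition $[0,\Omega)$, and each is
empty or a block of scale $l$. Their weightings $\nu_l$ (zero if $B_l$ is empty)
are computable from $\ch$, and $\m(D)=\sum_l\nu_l(D)$.

\section{The Results.}

We begin with a way to hit the sets of a known weighting. It uses no prior on
strings, and so serves all priors at once.

\begin{prp}\label{P1} From a weighting $\nu$ one can compute a finite list
$y_1,y_2,\ldots$ meeting every set of positive weight, such that the ranks
$r(D)=\min\{n:y_n\in D\}$ satisfy $\sum_{D\ni x}\nu(D)r(D)\le|\nu|$ for every
$x$. \end{prp}

\prf Choose $y_n$ to maximize the weight of the sets that contain it and no
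earlier $y$. Then
$\sum_{D\ni x}\nu(D)r(D)=\sum_n\nu\{D\ni x:r(D)\ge n\}
\le\sum_n\nu\{D:r(D)=n\}=|\nu|$.~\qed

\vspace{1ex} For a block $B$ of scale $l$, let $r_B$ be the rank for $\nu_B$.
When $\nu_B(D)>0$, put $\rho_B(D)=l+\ceil{\log r_B(D)}$. Then
\begin{equation}\label{rank}
 \sum_{D\ni x}\nu_B(D)2^{\rho_B(D)}\le2\quad\text{for all }x,
 \qquad\qquad \Cm(D)\lea\rho_B(D)+2\lg l.
\end{equation}
The first inequality holds since $|\nu_B|\le2^{-l}$. For the second, describe a
member of $D$ by a self-delimiting code of $l$, the $l$ bits locating $B$, and
$r_B(D)$ in binary. We now show that, on average over scales, the $2\lg l$ bits
can be saved. Put $w(l)=1/(l\lg^3l)$.

\begin{lem}\label{L1} Uniformly in $x$,\quad
$\sum_l w(l)\sum_{D\ni x}\nu_l(D)\,2^{\Cm(D)}=O(1)$. \end{lem}

\paragraph{Informal proof outline:} All scales share one list $L_k$ for each
description length $k$, so no description has to name a scale. The list grows
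greedily, by one string per $2^{-k}$ of clock time. By (\ref{rank}), a set in a
block needs help at only $O(\lg l)$ lengths, so the total demand over all
lengths is finite. The gain of a greedy step bounds the unmet demand through any
string $x$. These gains are small on average over time. We need them small at
the last moment, and they are, because that moment, $\Omega$, is random.

\paragraph{Formal proof:} A \trm{request} at level $k$ is a pair $(B,D)$, where
$B$ is a block of some scale $l$, $\nu_B(D)>0$, and
$\rho_B(D)\le k\le\rho_B(D)+2\lg l$. Its weight is $w(l)\nu_B(D)$. Blocks of one
scale are disjoint. So the total weight of requests, counted at each of their
levels, is at most $W=\sum_lw(l)(2\lg l+1)<\infty$.

For each $k\ge1$ we enumerate a list $L_k$ in steps $t=0,1,\ldots$, performing
step $t$ once we see that $t2^{-k}<\Omega$. A level-$k$ request $(B,D)$ is
\trm{pending} at step $t$ if $B\subseteq[0,t2^{-k})$ and $D$ misses the current
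$L_k$. Since $l\le\rho_B(D)\le k$, the pending requests form a finite computable
collection. Add to $L_k$ a string $y$ maximizing the total weight of pending
requests with $y\in D$, and call this maximum $g_k(t)$. If nothing is pending,
add nothing and put $g_k(t)=0$. There are at most $2^k$ steps, so $\C(y)\lea k$
for $y\in L_k$.

A request counted in $g_k(t)$ is never pending at level $k$ again. Hence
$\sum_{k,t}g_k(t)\le W$. The function
\[ T(\omega)=\sum_{k,t}2^kg_k(t)\,[\,t2^{-k}<\omega<(t+1)2^{-k}\,], \]
summed over the steps performed, is lower semicomputable and has integral at
most $W$. The last step at level $k$ is $t_k=\floor{2^k\Omega}$, so (F3) gives
\begin{equation}\label{last} \sum_k2^kg_k(t_k)=T(\Omega)<\infty. \end{equation}

Fix $x$, and consider a term $(l,D)$ of our sum with $x\in D$, $\nu_l(D)>0$. Put
$\rho=\rho_{B_l}(D)$ and $k=\Cm(D)-c$. Here $c$ is a constant so large that
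(\ref{rank}) gives $k\le\rho+2\lg l$, and that members of each list $L_{k'}$
have $\C<k'+c$. By (\ref{rank}), the terms with $k<\rho$ total at most
$2^{c+1}\sum_lw(l)=O(1)$.

If $k\ge\rho$, then $(B_l,D)$ is a request at level $k$. The set $D$ never meets
$L_k$, by the choice of $c$. The block ends at $\Omega_l\le\Omega_k=t_k2^{-k}$,
since $l\le k$. So the request is pending at step $t_k$. All these requests have
$x\in D$, so those with a given $k$ weigh at most $g_k(t_k)$ together. The terms
with $k\ge\rho$ thus total at most $2^c\sum_k2^kg_k(t_k)$, which by (\ref{last})
is a constant independent of $x$.~\qed

\begin{thr}\label{T1} Let $n=\|\M^\ch(D)\|+h+\lg h+3\lg\lg h$. Then
\[ \Cm(D)\lea n,\qquad \Km(D)\lea n+\K(n)\lel\|\M^\ch(D)\|+\I(D:\ch). \]
Also, $\Cm(D)\lea\K(D)-\K(D|x,\ch)+\lg h+3\lg\lg h$ for every $x\in D$.
\end{thr}

\prf The function $\sum_l2^{l/2}\nu_l(D)$ is lower enumerable from $\ch$, and
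its sum over $D$ is at most $\sum_l2^{-l/2}$. By (F1) it is $O(2^h\m(D))$. So
for some $N=2h+O(1)$ we have $\sum_{l>N}\nu_l(D)\le\m(D)/2$. As $w$ decreases,
\begin{equation}\label{low}
 \tb(D):=2^{\Cm(D)}\sum_lw(l)\nu_l(D)\ \ge\ 2^{\Cm(D)}w(N)\,\m(D)/2.
\end{equation}
Note that $-\log w(N)\lea\lg h+3\lg\lg h$, and that $\tb$ is lower enumerable
from $\ch$. By Main Lemma~\ref{L1},
$\sum_D\M^\ch(D)\tb(D)=\sum_x\m(x|\ch)\sum_{D\ni x}\tb(D)=O(1)$. Hence
$\M^\ch(D)\tb(D)=O(\m(D|\ch))=O(2^h\m(D))$. With (\ref{low}) this gives
$\Cm(D)\lea n$, and (F2) gives the bound on $\Km$. The Lemma and (F1) also give
$[x\in D]\,\tb(D)=O(\m(D|x,\ch))$, which with (\ref{low}) is the last
claim.~\qed

\paragraph{Constant precision.} The prior $\M$, unlike $\M^\ch$, can be sampled
while the lists are built. This lets us remove the $\lg\lg h$ term. We first
show that an unlucky sample is cheap to repair.

Let $P\ge0$ be a finitely supported function on strings with total at most $1$.
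A \trm{draw} from $P$ is $\{x\}$ with probability $P(x)$, and $\emptyset$ with
the remaining probability. For a weighting $\nu$ and a finite set $X$, the
\trm{repair cost} $R_\nu(X)$ is the least size of a set $Y$ such that the sets
missing $X\cup Y$ weigh at most $|\nu|/2$. It is computable, and does not
increase when $X$ grows.

\begin{prp}\label{P2} Suppose $P(D)\ge1/n$ whenever $\nu(D)>0$. Then the union
$Z$ of $n$ independent draws from $P$ has $\E R_\nu(Z)\le59\sqrt n$. \end{prp}

\prf Assume $|\nu|=1$. Starting with $G=\emptyset$, add strings to $G$ as long
as some string hits sets of total weight over $n^{-1/2}$ that $G$ misses. Then
$|G|\le\sqrt n$. Let $\nu'$ be $\nu$ restricted to the sets missing $G$, so that
$\nu'\{D:x\in D\}\le n^{-1/2}$ for all $x$. Let $f=\nu'\{D:D\cap Z=\emptyset\}$.
Then $\E f\le(1-1/n)^n<1/e$.

The events that $Z$ misses $D$ and that $Z$ misses $D'$ have covariance
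$\alpha^n-\beta^n$, where $\alpha=1-P(D\cup D')$ and
$\beta=(1-P(D))(1-P(D'))$. Since $\alpha-\beta\le P(D\cap D')$ and
$\alpha\le1-P(D)$, the covariance is at most $n(1-P(D))^{n-1}P(D\cap D')$. Also
$\sum_{D'}\nu'(D')P(D\cap D')\le n^{-1/2}P(D)$. As $np(1-p)^{n-1}\le1$ for
$0\le p\le1$, the variance of $f$ is at most $n^{-1/2}$. By Chebyshev's
inequality, $\Pr[f>1/2]\le58n^{-1/2}$.

If $f\le1/2$, then $R_\nu(Z)\le|G|$. In any case $R_\nu(Z)\le n$, because some
outcome of $n$ draws misses $\nu$-weight at most $1/e$. So
$\E R_\nu(Z)\le\sqrt n+58\sqrt n$.~\qed

\begin{lem}\label{L2} For $j\ge0$, the family
$F_j=\{D:\M(D)2^{\Cm(D)}>2^j\}$ has $\sum_{D\in F_j}\m(D)=O(2^{-j})$. \end{lem}

\paragraph{Informal proof outline:} The probability of a set's members is
enumerated partly before the set appears and partly after. The later part is
handled by (\ref{rank}). For the earlier part, $L_k$ receives one sample of the
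prior per step. Sets of probability $2^{-i}$ are served in rounds of $2^i$
steps, and each round must hit half of the weight waiting for it. The same
samples serve all $i$. A repair costs $O(2^{i/2})$ per round on average, so all
the repairs together enlarge the list only by a constant factor.

\paragraph{Formal proof:} The sum to be bounded is the length of
$\{s:D_s\in F_j\}$. Split $\M(D_s)$ into its \trm{early} part $\M_s(D_s)$ and
its \trm{late} part $\M(D_s)-\M_s(D_s)$. It suffices to show that each part,
multiplied by $2^{\Cm(D_s)}$, is $O(2^j)$ outside a set of $s$ of length
$O(2^{-j})$. Shifting $j$ by a constant then gives the Lemma.

For $s\in B_l$, the late part is at most $P_l(D_s)$, where
$P_l(x)=\m(x)-\m_{\Omega_{l-1}}(x)$ has total below $2^{1-l}$. By (\ref{rank}),
$\sum_{D\ni x}\nu_l(D)2^{\Cm(D)}=O(l^2)$ for every $x$. So the late part times
$2^{\Cm(D_s)}$ has integral at most $\sum_lO(l^22^{-l})=O(1)$, and Markov's
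inequality applies.

For the early part, let $A_i=\{s:2^{-i}\le\M_s(D_s)<2^{1-i}\}$ for $i\ge1$.
Since $x_s\notin D_s$, each $A_i$ is a union of whole program intervals. For
each $k\ge1$ we build a new list $L_k$, again performing step $t$ once
$t2^{-k}<\Omega$ is seen. For $1\le i\le k$ and $q\ge0$, \trm{round} $(i,q)$
consists of the steps $q2^i\le t<(q+1)2^i$. Step $t$ has three parts.
\begin{itemize}
\item[(a)] Open each round $(i,q)$ whose first step is $t$, and fix its data
$P,\nu$. With $\sigma=t2^{-k}$, put $P=\m_\sigma$. Let $\nu(D)$ be the length of
$\{s\in A_i:s<\sigma,\ D_s=D\}$ if $D$ misses the current $L_k$, and $0$
otherwise. Sets of positive weight then have $P(D)\ge2^{-i}$.
\item[(b)] Add at most one string to $L_k$, chosen as explained below.
\item[(c)] For each round whose last step is $t$, in turn, add to $L_k$ a set
$Y$ attaining $R_\nu(L_k)$, and close the round.
\end{itemize}
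Let $\Psi$ be the number of strings added so far in parts (c), plus the sum of
$\E R_\nu(L_k\cup Z)$ over the open rounds. Here $Z$ is the union of as many
draws from the round's $P$ as the round has parts (b) left. The number $\Psi$ is
rational and computable.

Suppose that in (b) we added a draw from $\m_{t2^{-k}}$. This function is
pointwise at least the $P$ of each open round, and adding a string is no worse
for $R_\nu$ than adding nothing. So the mean of the new $\Psi$ would be at most
the old $\Psi$. In (b) we take the first outcome of such a draw that does not
increase $\Psi$. Part (c) does not increase $\Psi$ either: it pays exactly the
term of the round it closes, and can only lower the other terms. Opening round
$(i,q)$ adds at most $59\cdot2^{i/2}$, by Proposition~\ref{P2}, and at most
$2^{k-i}$ such rounds open. Hence
$|L_k|\le2^k+59\sum_i2^{k-i/2}=O(2^k)$, and members of $L_k$ have $\C\lea k$.

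Now fix $j$, and put $q^*=\floor{2^j\Omega}$. Let $a_{i,q}$ be the length of
$A_i\cap[q2^{-j},(q+1)2^{-j})$. At level $k=i+j$, round $(i,q)$ opens at time
$q2^{-j}$ for each $q\le q^*$. Let $u_{i,q}$ be its $|\nu|$. Then $u_{i,0}=0$,
and by (c), $u_{i,q+1}\le u_{i,q}/2+a_{i,q}$ for $q<q^*$. So the times
$s\in A_i$ whose $D_s$ misses the final $L_{i+j}$ have length at most
\[ u_{i,q^*}+a_{i,q^*}\le a_{i,q^*}+\sum_{q<q^*}2^{q+1-q^*}a_{i,q}. \]
Since $\sum_ia_{i,q}\le2^{-j}$ for each $q$, these lengths sum over $i$ to at
most $3\cdot2^{-j}$. Every other $s\in A_i$ has $\Cm(D_s)\lea i+j$, so
$\M_s(D_s)2^{\Cm(D_s)}=O(2^j)$. Times outside all $A_i$ have early part
$0$.~\qed

\begin{thr}\label{T2} Let $i=\|\M(D)\|$ and $n=i+h+\K(h)$. Then
\[ \Cm(D)\lea i+h+\K(h|\ch),\qquad
   \Km(D)\lea n+\K(n)\lea i+\K(i)+h+2\K(h). \] \end{thr}

\prf The function $\sum_j\m(j|\ch)2^j\m(D)[D\in F_j]$ is lower enumerable from
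$\ch$. By Main Lemma~\ref{L2} its sum over $D$ is finite, so it is
$O(2^h\m(D))$. Thus $D\in F_j$ implies $j-\K(j|\ch)\lea h$. For
$j=h+\K(h|\ch)+c$ we have $\K(j|\ch)\le\K(h|\ch)+O(\lg c)$. So $D\notin F_j$ if
$c$ is a large enough constant, which is the first claim. The second follows by
(F2).~\qed

\paragraph{Stochastic sets.} Let $Q$ be a weighting with $|Q|=1$ and $Q(D)>0$.
The \trm{deficiency} of $D$ is $d=\max\{0,\|Q(D)\|-\K(D|Q)\}$. By (F1), a
nonnegative function lower enumerable from $Q$ and of bounded $Q$-mean is
$O(2^d)$ at $D$. In \cite{L,MSV,E} the term $\log\K(i)$ arises because the test
applied to $D$ must be told $i$. We tell it instead the distance from $i$ to the
logarithm of the greedy rank.

\begin{thr}\label{T3} Let $n=\|\M(D)\|+\lg d$. Then $\Cm(D)\lea\K(Q)+n$ and
$\Km(D)\lea\K(Q)+n+\K(n)$. \end{thr}

\prf It suffices to find $x\in D$ with $\C(x|Q)\lea n$. Let $r$ be the rank for
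$Q$, and $\rho=\ceil{\log r}$. By Proposition~\ref{P1}, $\M(X)r(X)$ has $Q$-mean
at most $1$. So $\rho(D)\lea\|\M(D)\|+d$.

For $k\ge1$, put $v_k(X)=(\rho(X)-k)^{-2}$ if $\rho(X)>k$, and $v_k(X)=0$
otherwise. Go through the blocks of scale $k$ in order, picking one string in
each, and maintain numbers $f_k(X)$, initially $1$. Let $P$ be the distribution
of $x_s$ for $s$ uniform in the current block. For each $X$ not yet hit by a
string picked at this scale, multiply $f_k(X)$ by $1+P(X)/2$. Then pick a string
so that the two operations together do not increase
\[ \sum_XQ(X)v_k(X)f_k(X)\,(1+[X\text{ is not yet hit}]). \]
This is possible, since a draw from $P$ does not increase the mean:
$(1+p/2)(2-p)\le2$ for $p=P(X)$. With the final values of $f_k$, the function
$\tb=\sum_kv_kf_k$ is lower enumerable from $Q$. Its $Q$-mean is at most
$2\max_X\sum_kv_k(X)<4$. So $\tb(D)=O(2^d)$.

Take $k=n+c$ for a large constant $c$. If $\rho(D)\le k$, the rank of $D$
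describes the required $x$. Otherwise $v_k(D)\ge(d+O(1))^{-2}$. The numbers
$P(D)$ sum over the blocks to at least $2^k\M(D)-1\ge2^c(d+2)-1$, and
$1+p/2\ge2^{p/2}$ for $0\le p\le1$. If $D$ were never hit, we would have
$f_k(D)\ge2^{2^{c-1}(d+2)-1}$, contradicting $\tb(D)=O(2^d)$. So $D$ contains
one of the at most $2^k$ strings picked at scale $k$.~\qed

\paragraph{Tightness.} The examples are cylinders from which the strings known
to be simple at a random time have been removed.

\begin{thr}\label{T4} For all $a\ge0$ and all $b$ exceeding a constant, there
are a set $D$ and integers $i\in[2^a,2^{a+1})$, $j\in[2^b,2^{b+1})$ such that,
each to within $O(\K(a,b))$,
\[ \|\M(D)\|=i,\qquad h=j-b,\qquad \Cm(D)=i+j,\qquad
   \Km(D)=i+j+\max\{a,b\}. \] \end{thr}

\prf Put $\kappa=\K(a,b)+1$ and $N=2^{\max\{a,b\}}$. Choose an integer
$i\in[2^a,2^{a+1})$, then $u\in\{0,1\}^i$, and independently $s\in[0,1)$, all
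uniformly. If $s<\Omega$, let
\[ D_{u,s}=\{x\in\{0,1\}^{9N}:\ x\text{ extends }u,\ \ \m_s(x)<2^{-6N}\}. \]
At most $2^{6N}$ of the more than $2^{7N}$ extensions are excluded, so
$\|\M(D_{u,s})\|\le i+O(\kappa)$. The probability $\mu(D)$ of obtaining $D$ is
lower enumerable from $a,b$. So $\m(D)\ge2^{-O(\kappa)}\mu(D)$.

Let $\gamma\ge0$ be an integer parameter. For $j\in[2^b,2^{b+1})$ put
$n_{ij}=i+j+\log N-\gamma<6N$. If $\m(x)>2^{-6N}$, let $\sigma(x)<\Omega$ be the
first time at which $\m_s(x)$ reaches $2^{-6N}$. Call $(u,j)$ \trm{spoiled} at
$\omega$ if some $9N$-bit extension $x$ of $u$ has
\[ \m(x)>2^{-n_{ij}}\quad\text{and}\quad
   \sigma(x)<\omega<\sigma(x)+2^{1-j}. \]
Let $T_{a,b,\gamma}(\omega)$ be the probability of this, for $u$ as above and
uniform $j$. It is lower semicomputable, uniformly in $a,b,\gamma$. Each $x$
extends one $u$ of each length, and each value $y$ of $i+j$ comes from at most
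$2^{a+b}/N$ pairs. Therefore
\[ \int T_{a,b,\gamma}\ \le\ \frac1N\sum_x\sum_y2^{1-y}\,
   [\,2^{-y}<\m(x)N2^{-\gamma}\,]\ \le\ 2^{2-\gamma}. \]
Apply (F3) to $\sum_{a,b,\gamma}\m(a,b)2^{\gamma/2}T_{a,b,\gamma}$. It shows
that $T_{a,b,\gamma}(\Omega)\le1/2$ for some $\gamma=2\kappa+O(1)$. Fix this
$\gamma$.

For large $b$, the intervals $W_j=(\Omega-2^{1-j},\Omega-2^{-j}]$ with
$j\in[2^b,2^{b+1})$ lie in $[0,\Omega)$, and they are disjoint. Call the outcome
$(u,s)$ \trm{good} if $s\in W_j$ for such a $j$ and $(u,j)$ is not spoiled at
$\Omega$. Then no $x\in D_{u,s}$ has $\m(x)>2^{-n_{ij}}$, since such an $x$
would have $s<\sigma(x)<\Omega$ and would spoil $(u,j)$. So good outcomes have
\begin{equation}\label{big}
 \Km(D_{u,s})\ge i+j+\log N-O(\kappa).
\end{equation}
Integrating over the good outcomes only, $2^j$ has integral
$2^b(1-T_{a,b,\gamma}(\Omega))\ge2^{b-1}$, while
$\m(D_{u,s}|\ch)/\mu(D_{u,s})$ has integral at most $\sum_D\m(D|\ch)\le1$. So
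some good outcome gives a set $D$ with $\m(D|\ch)\le2^{j-b+1}\mu(D)$. For this
set, $h\le j-b+O(\kappa)$.

It remains to reverse the inequalities. Put $\delta_1=i-\|\M(D)\|$,
$\delta_2=j-b-h$, and $\delta=i+j-\Cm(D)$. We have shown that
$\delta_1,\delta_2\ge-O(\kappa)$. Since $\K(i+j)\le\log N+O(\kappa)$, (F2) gives
\begin{equation}\label{up}
 \Km(D)\le i+j-\delta+\log N+O(\kappa+\lg|\delta|).
\end{equation}
With (\ref{big}) this gives $\delta\le O(\kappa)$. Since
$\K(h)\le b+O(\kappa+\lg|\delta_2|)$, Theorem~\ref{T2} gives
$\delta\ge\delta_1+\delta_2-O(\kappa+\lg|\delta_2|)$. Hence $|\delta_2|$,
$|\delta_1|$, and $|\delta|$ are all $O(\kappa)$, and (\ref{up}) matches
(\ref{big}).~\qed

\vspace{1ex} For these sets, $\lg h=b$ and $\lg(i+h)=\max\{a,b\}$ to within
$O(\K(a,b))$. Since $\|\M^\ch(D)\|\lea\|\M(D)\|$, they show that the logarithmic
terms of both Theorems~\ref{T1} and~\ref{T2} are needed. Taking $a=b$ makes the
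slack $O(\lg\lg h)$. Taking $b$ from a sparse computable sequence makes it
smaller than any prescribed computable, monotone, unbounded function of $h$.

\end{document}
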